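# The Fourier transform of distributions with a thick submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada, Vindas and Yang constructed the Fourier transform of tempered distributions with one thick point and identified its range. We extend their isomorphism theorem to every closed submanifold of $\mathbb R^n$, with no hypothesis on curvature, compactness or orientability, and we allow complex exponents and logarithms. The range is described by an asymptotic expansion at infinity with unique coefficients, subject to explicit conditions in which curvature does not appear. For a compact submanifold, we prove that the expansion reduces to finitely many phases exactly when each component is a point or an ovaloid. For ovaloids we determine the range in that form as well.

## 1. Known results and what is new

Thick test functions are smooth off a singular set and have asymptotic expansions at that set. Thick distributions are the continuous functionals on them. For a point they were introduced by Estrada and Fulling [EF] and by Yang and Estrada [YE].

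To my knowledge, the best result on their Fourier transform is that of Estrada, Vindas and Yang [EVY, Theorems 4.6 and 6.1]. It treats one thick point and integer exponents. It gives an isomorphism of the test space $\mathcal S_*$ onto a space $\mathcal W$ of smooth functions with expansions
$$\Phi(sv)\sim\sum_{q\le Q}\big(A_q(v)+P_q(v)\log s\big)s^q,\qquad |v|=1,\quad s\to\infty, \tag{1}$$
whose coefficients satisfy explicit conditions. The duals are therefore isomorphic too. Yang [Y] later introduced thick curves in $\mathbb R^3$. Ding, Vindas and Yang [DVY] introduced arbitrary closed thick submanifolds, but did not construct a Fourier transform for them.

Several related results come from other fields.

- Fourier transforms of expansions with general exponents and logarithms in one variable are treated, for example, in [dC] and [Hi, §2].
- The Fourier asymptotics of convex bodies go back to Hlawka [Hl] and Herz [He].
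- A regularized thick test function is a conormal distribution [H, §18.2]. Its Fourier transform is therefore covered by [H, Prop. 25.1.3] when the curvature is nondegenerate, and in general by the Legendre distributions of Melrose and Zworski [MZ]; see also [CDS].

The microlocal theories give local oscillatory representations and principal symbols. Deciding which functions come from *thick test functions* requires a condition at every order of the expansion.

The new results are as follows.

1. **Theorem 1** extends the isomorphism theorem of [EVY] to every closed submanifold. It gives all coefficients explicitly, proves that the transform is unique, and also covers non-tempered thick distributions. Corollary 8 allows intersecting submanifolds.
2. **Theorem 2** determines exactly when the oscillatory integrals in Theorem 1 can be replaced by a finite sum of phases times symbols.
3. **Theorem 3** gives the exact range in that form for ovaloids. It yields a Paley–Wiener theorem for functions smooth up to the boundary of a convex body (Corollary 4).

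The tools are classical. They are tubular coordinates as in Weyl's tube formula, the fibrewise Fourier transform of conormal theory, wave packets in the spirit of Córdoba and Fefferman, and stationary phase. The idea of removing a polynomial part is from [EVY].

## 2. Definitions and statements

We write $\mathcal Ff(u)=\hat f(u)=\int f(x)e^{ix\cdot u}dx$ and $\mathbb N=\{0,1,\dots\}$. An (LF)-space is a Hausdorff countable inductive limit of Fréchet spaces. Duals carry the strong topology.

### 2.1 Thick test functions

Let $\Sigma\subset\mathbb R^n$ be a smooth embedded submanifold without boundary that is closed as a subset. Its dimension $d<n$ and codimension $k=n-d$ may vary between components. Let $\sigma$ be its Riemannian measure, which is counting measure on isolated points. Let $N_y$ be the normal space at $y$, and $\pi_y$ the orthogonal projection onto $N_y$.

For $z\in N_y$, define the shape operator by $S_{y,z}X\cdot Y=z\cdot \mathrm{II}(X,Y)$. In tubular coordinates $x=y+z$,
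$$dx=J(y,z)\,dz\,d\sigma(y),\qquad J(y,z)=\det(I-S_{y,z})=\sum_{i=0}^dJ_i(y,z),$$
where $J_i$ is a homogeneous polynomial of degree $i$ in $z$. Derivatives in $y$ are taken in local orthonormal frames of the normal bundle.

Fix $L\in\mathbb N$ and a finite union $\Lambda\supset\mathbb Z$ of cosets of $\mathbb Z$ in $\mathbb C$. The **classical case**, that of [EVY] and [DVY], is $\Lambda=\mathbb Z$, $L=0$.

For a Euclidean space $V$, let $H_\mu(V)$ consist of the functions
$$\sum_{p=0}^Lc_p(\omega)r^\mu\log^pr,\qquad z=r\omega,\quad |\omega|=1,$$
with smooth $c_p$. Let $\mathcal D_{*,\Sigma}$ consist of the $\phi\in C^\infty(\mathbb R^n\setminus\Sigma)$ that vanish outside a bounded set and satisfy, for some $m$,
$$\phi(y+z)\sim\sum_{\mu\in\Lambda,\ \operatorname{Re}\mu\ge-m}\phi_\mu(y,z)\quad(z\to0),\qquad \phi_\mu(y,\cdot)\in H_\mu(N_y).$$
The terms are smooth in $y$. The expansion is uniform in $y$ and may be differentiated termwise in $(y,z)$.

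For fixed $m$, the functions vanishing for $|x|>m$ form a Fréchet space. Its seminorms are the $C^\infty$ seminorms of $\phi$ and of the coefficients, and the best constants in the remainder estimates. We give $\mathcal D_{*,\Sigma}$ the inductive limit topology.

Following [EVY, Definition 2.2], put
$$\mathcal S_{*,\Sigma}=\mathcal D_{*,\Sigma}+\mathcal S(\mathbb R^n),$$
with the finest locally convex topology making both inclusions continuous. This is an (LF)-space. Since $\mathcal D_{*,\Sigma}\cap\mathcal S=\mathcal D$, its dual consists of all thick distributions whose restriction to $\mathcal D$ is tempered.

For $\phi\in\mathcal S_{*,\Sigma}$ and $\psi\in\mathcal S$, the integral of $\phi\psi$ over $\{\operatorname{dist}(x,\Sigma)>\epsilon\}$ has an expansion in terms $\epsilon^\beta\log^p\epsilon$. Its constant term defines the Hadamard finite part $\operatorname{Pf}\phi\in\mathcal S'$. We use the same notation for finite parts at the origin of $V$.

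### 2.2 The space on the Fourier side

Let $\mathcal P_j$ denote the homogeneous polynomials of degree $j$ on $V$, or their restrictions to the unit sphere. Set $\mathcal P_j=0$ for $j\notin\mathbb N$. Let $\dim V=k$. A function
$$a(\zeta)=\sum_{p=0}^{L+1}A_p(\zeta/|\zeta|)\,|\zeta|^q\log^p|\zeta|$$
with smooth $A_p$ is **pre-admissible of degree $q$** if
$$A_{L+1}\in\mathcal P_q\qquad\text{and}\qquad A_L\perp\mathcal P_{-k-q}. \tag{2}$$
It is **admissible** if also
$$A_0\perp\mathcal P_q. \tag{3}$$
Orthogonality is in $L^2$ of the unit sphere of $V$.

Fix $\chi\in C^\infty(\mathbb R)$ with $\chi=0$ on $(-\infty,1/3]$ and $\chi=1$ on $[2/3,\infty)$. For a function $a(y,\zeta)$ on the normal bundle, compactly supported in $y$, set
$$E[a](u)=\int_\Sigma e^{iy\cdot u}\,\chi\Big(\frac{|\pi_yu|}{|u|}\Big)\,a(y,\pi_yu)\,d\sigma(y),\qquad u\neq0 .$$

**Definition.** The space $\mathcal W_\Sigma$ consists of the $\Phi\in C^\infty(\mathbb R^n)$ with the following property. There are $m\in\mathbb N$ and functions $a_q(y,\zeta)$, indexed by $q\in-\Lambda$ with $\operatorname{Re}q\le m$, which are smooth in $y$, zero for $|y|>m$, and admissible of degree $q$ on each $N_y$, such that
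$$\sup_{|u|\ge1}|u|^M\Big|\partial^\alpha\Big(\Phi-\sum_{\operatorname{Re}q\ge-M}E[a_q]\Big)(u)\Big|<\infty\qquad\text{for all }M\in\mathbb N,\ \alpha\in\mathbb N^n. \tag{4}$$
The space $\mathcal W_\Sigma^{\rm pre}$ is defined in the same way with pre-admissible coefficients.

Lemma 5 shows that $\Phi$ determines the $a_q$. For fixed $m$, the quantities (4) and the $C^\infty$ seminorms of $\Phi$ and of its coefficients therefore define a Fréchet space. We give $\mathcal W_\Sigma$ the inductive limit topology. It embeds continuously in $\mathcal S'$.

If $\Sigma=\{0\}$ then $E[a]=a$. In the classical case, (4) then becomes (1), and (2)–(3) are the conditions of [EVY]. Thus $\mathcal W_{\{0\}}=\mathcal W$.

The role of the polynomials is played by the space $\mathcal P_\Sigma$ of functions
$$P[Q](u)=\int_\Sigma e^{iy\cdot u}Q(y,\pi_yu)\,d\sigma(y),$$
where $Q(y,\zeta)$ is a polynomial in $\zeta$ of bounded degree, smooth and compactly supported in $y$.

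Finally, let $c\in H_\mu(V)$ and $q=-k-\mu$. Lemma 6 computes $\mathcal F\operatorname{Pf}c$ on $V\setminus\{0\}$ and shows that it is pre-admissible of degree $q$. Let $\mathsf K_\mu c$ be the admissible function obtained from it by subtracting an element of $\mathcal P_q$.

### 2.3 Results

**Theorem 1.** Let $\Sigma$, $\Lambda$ and $L$ be as above.

**(a)** We have $\mathcal W^{\rm pre}_\Sigma=\mathcal W_\Sigma\oplus\mathcal P_\Sigma$. Let $\Pi$ be the projection onto $\mathcal W_\Sigma$. Then
$$\mathcal F_\Sigma=\Pi\,\mathcal F\operatorname{Pf}:\ \mathcal S_{*,\Sigma}\longrightarrow\mathcal W_\Sigma$$
is a topological isomorphism that equals $\mathcal F$ on $\mathcal S$. Its inverse is $\Phi\mapsto(\mathcal F^{-1}\Phi)|_{\mathbb R^n\setminus\Sigma}$. The coefficients of $\mathcal F_\Sigma\phi$ are
$$a_{-k-\mu}=\mathsf K_\mu\Big(\sum_{i=0}^dJ_i\,\phi_{\mu-i}\Big). \tag{5}$$
Every sequence of admissible coefficients as in the Definition occurs.

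**(b)** The space $\mathcal W_\Sigma^{\rm pre}$ is stable under $\partial_j$ and under multiplication by $u_j$, and
$$\mathcal F_\Sigma(x_j\phi)=\Pi(-i\partial_j\mathcal F_\Sigma\phi),\qquad \mathcal F_\Sigma(\partial_j\phi)=\Pi(-iu_j\mathcal F_\Sigma\phi).$$
Moreover, $\mathcal F_\Sigma$ is the only linear map $\mathcal S_{*,\Sigma}\to\mathcal W_\Sigma$ that equals $\mathcal F$ on $\mathcal S$ and satisfies the first identity for all $j$.

**(c)** The formulas $\langle\mathcal F_*f,\Phi\rangle=\langle f,\hat\Phi|_{\mathbb R^n\setminus\Sigma}\rangle$ and $\langle\mathcal F^*G,\phi\rangle=\langle G,\mathcal F_\Sigma\phi\rangle$ define topological isomorphisms
$$\mathcal F_*:\mathcal S'_{*,\Sigma}\to\mathcal W'_{-\Sigma},\qquad \mathcal F^*:\mathcal W'_\Sigma\to\mathcal S'_{*,\Sigma}.$$
After restriction of functionals to $\mathcal S$, both become the usual Fourier transform.

**(d)** Let $\mathcal Z_\Sigma$ consist of the $\Phi\in\mathcal W_\Sigma$ that have entire extensions with $|\Phi(u)|\le C(1+|u|)^me^{m|\operatorname{Im}u|}$ for some $m$. Topologize it like $\mathcal W_\Sigma$, adding the best constant $C$ as a norm on the $m$th step. Then $\mathcal F_\Sigma:\mathcal D_{*,\Sigma}\to\mathcal Z_\Sigma$ is a topological isomorphism. Hence the formula for $\mathcal F_*$ gives an isomorphism $\mathcal D'_{*,\Sigma}\to\mathcal Z'_{-\Sigma}$.

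A *symbol of order $m$* is a smooth function satisfying $\partial_u^\alpha b=O(|u|^{m-|\alpha|})$ at infinity, with the same bounds for derivatives in any parameters. Say that $\Phi$ has **finitely many phases** if every direction has a conic neighbourhood on which, for large $|u|$,
$$\Phi=\sum_{j=1}^Ne^{ih_j}b_j.$$
Here the $b_j$ are symbols, and the $h_j$ are real, smooth and homogeneous of degree one. An **ovaloid** is a smooth hypersurface of positive Gauss curvature that bounds a compact convex body.

**Theorem 2.** Every $\Phi\in\mathcal W_\Sigma$ has finitely many phases if and only if $S_{y,\omega}$ is invertible for every $y\in\Sigma$ and every unit $\omega\in N_y$. For compact $\Sigma$, this holds if and only if each component is a point or an ovaloid.

Now let $\Sigma=\partial\Omega$ be an ovaloid, so $d=n-1\ge1$. Let $\nu$ be its outer normal, $\kappa$ its Gauss curvature, and $h(u)=\max_{x\in\Omega}x\cdot u$ its support function. Let $y(v)$ be the point with normal $v$.

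Near $y(v)$ choose Morse coordinates $w$ with $v\cdot y=h(v)-|w|^2/2$. For $c\in C^\infty(\Sigma)$ and $q\in\mathbb Z$, define the formal series
$$\mathsf T(c\,\tau^q)(v)=(2\pi)^{d/2}\tau^q\sum_{j\ge0}\frac{1}{j!\,(2i\tau)^j}\,\Delta_w^j\Big[(v\cdot\nu)^q\,c\,\frac{d\sigma}{dw}\Big]_{w=0}. \tag{6}$$
Let $\mathcal L$ be the space of formal series $\sum_{q\le Q}\beta_q(v)\tau^q$, with $q\in\mathbb Z$ and $\beta_q\in C^\infty(\mathbb S^{n-1})$. Put $\mathcal M=\mathsf T\big(C^\infty(\Sigma)[\tau]\big)\subset\mathcal L$.

**Theorem 3.** In the classical case, a smooth function $\Phi$ belongs to $\mathcal W^{\rm pre}_{\partial\Omega}$ if and only if it has a termwise differentiable expansion, uniform in $v$,
$$\Phi(sv)\sim e^{ish(v)}(is)^{-d/2}\,b(v,s)+e^{-ish(-v)}(-is)^{-d/2}\,b(-v,-s), \tag{7}$$
where
$$b(v,\tau)=b_0+b_1\operatorname{sgn}\tau+b_2\log|\tau|,\qquad b_0\in\mathcal L,\quad b_1,b_2\in\mathcal M .$$
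The powers of $\pm is$ are principal values.

**Corollary 4.** An entire function $\Phi$ is the Fourier transform of $1_\Omega G$ for some $G\in C^\infty(\mathbb R^n)$ if and only if both of the following hold:

- $|\Phi(u)|\le Ce^{h(-\operatorname{Im}u)}$ on $\mathbb C^n$;
- (7) holds uniformly in $v$ for some $b\in\mathcal L$ containing only negative powers of $\tau$.

## 3. Three lemmas

The first lemma recovers the coefficients from $\Phi$. It holds in every normal direction, including those where stationary phase degenerates.

Let $y_0\in\Sigma$ lie on a component of dimension $d$, and let $\omega\in N_{y_0}$ be a unit vector. Choose $g\in C_c^\infty(\mathbb R^n)$ with $\int_{T_{y_0}\Sigma}\hat g=1$. Put
$$R_s\Phi(y_0,\omega)=s^{2d/3}\int e^{-iy_0\cdot u}\,\Phi(u)\,g(\eta)\,d\eta,\qquad u=s\omega+s^{2/3}\eta .$$

**Lemma 5.** If $a(y,\zeta)$ is a symbol of order $m$, compactly supported in $y$, then
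$$R_sE[a](y_0,\omega)=a(y_0,s\omega)+O(s^{m-1/3}). \tag{8}$$
Consequently the coefficients of an element of $\mathcal W_\Sigma^{\rm pre}$ are unique.

*Proof.* Put $\theta=s^{2/3}$ and $b(y,u)=\chi(|\pi_yu|/|u|)\,a(y,\pi_yu)$. Then $b$ is a symbol of order $m$ in $u$, and
$$R_sE[a]=\theta^d\int_\Sigma e^{is\omega\cdot(y-y_0)}\int e^{i\theta\eta\cdot(y-y_0)}\,b(y,s\omega+\theta\eta)\,g(\eta)\,d\eta\,d\sigma(y).$$
On $\operatorname{supp}g$, the difference $b(y,s\omega+\theta\eta)-b(y,s\omega)$ and all its $\eta$-derivatives are $O(s^{m-1/3})$. Integration by parts in $\eta$ shows that, for every $N$, the inner integral equals
$$b(y,s\omega)\,\hat g\big(\theta(y-y_0)\big)+O\big(s^{m-1/3}(1+\theta|y-y_0|)^{-N}\big).$$
The error term contributes $O(s^{m-1/3})$ to $R_sE[a]$. The part of $\Sigma$ outside a fixed neighbourhood of $y_0$ contributes $O(s^{-\infty})$.

Near $y_0$, write $\Sigma$ as a graph over its tangent space. That is, $\theta(y-y_0)=t+e$, where $t$ is tangent, $e$ is normal and $|e|\le C|t|^2/\theta$. Then
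$$s\omega\cdot(y-y_0)=O(s^{-1/3}|t|^2),\qquad \hat g(t+e)=\hat g(t)+O\big(\theta^{-1}(1+|t|)^{-N}\big),$$
$$\theta^d\,d\sigma=\big(1+O(|t|/\theta)\big)dt,\qquad b(y,s\omega)=a(y_0,s\omega)+O(s^m|t|/\theta).$$
Integrating in $t$ gives (8).

For uniqueness, suppose that $\Phi=0$ has an expansion with some nonzero coefficient. Let $m_0$ be the largest value of $\operatorname{Re}q$ with $a_q\ne0$. The sum $\sum_{\operatorname{Re}q\ge-M}a_q$ is a symbol of order $m_0+1/6$. The remainder in (4) contributes $O(s^{n-M})$ to $R_s\Phi$. Taking $M$ large, (8) gives
$$\sum_{\operatorname{Re}q=m_0}a_q(y_0,s\omega)=o(s^{m_0}).$$
A nontrivial linear combination of the functions $s^{i\lambda}\log^ps$, with $\lambda$ real, does not tend to zero. So each of these $a_q$ vanishes on every normal ray, a contradiction. ∎

The second lemma is the calculation in one fibre. In the classical case it is essentially contained in [EVY, §3].

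**Lemma 6.** Let $\dim V=k\ge1$ and $q=-k-\mu$. The map $c\mapsto(\mathcal F\operatorname{Pf}c)|_{V\setminus0}$ sends $H_\mu(V)$ continuously to the pre-admissible functions of degree $q$. The map $\mathsf K_\mu$ annihilates $\mathcal P_\mu$, is onto the admissible functions, and has a continuous linear right inverse. All these maps commute with the orthogonal group of $V$.

Continuity refers to the $C^\infty$ topology of the coefficients on the sphere. It follows that the maps act fibrewise on the normal bundle and preserve smooth dependence on $y$.

*Proof.* Let $Y$ be a spherical harmonic of degree $l$; if $k=1$, then $l\in\{0,1\}$. We use the classical formula (see [EVY, Lemma 3.3])
$$\mathcal F(r^\mu Y)=\gamma_l(\mu)\,|\zeta|^{-k-\mu}\,Y,\qquad \gamma_l(\mu)=i^l\pi^{k/2}2^{\mu+k}\,\frac{\Gamma\big(\frac{l+k+\mu}2\big)}{\Gamma\big(\frac{l-\mu}2\big)} .$$
It holds on $V\setminus\{0\}$, meromorphically in $\mu$.

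The distribution $\operatorname{Pf}(r^\mu\log^pr\,Y)$ is $p!$ times the coefficient of $\epsilon^p$ in the Laurent series of $r^{\mu+\epsilon}Y$. Indeed, Taylor expansion of the test function reduces this statement to $\int_0^1r^{\beta+\epsilon-1}dr=(\beta+\epsilon)^{-1}$. Hence, for a polynomial $f(t)$,
$$\mathcal F\operatorname{Pf}\big(r^\mu f(\log r)Y\big)=|\zeta|^q\,\big(\gamma_l(\mu+\partial_t)f\big)(-\log|\zeta|)\;Y. \tag{9}$$
Here $\gamma_l(\mu+\partial_t)$ is defined by the Laurent series of $\gamma_l$ at $\mu$, with $\partial_t^{-1}=\int_0^t$.

On the sphere, $\mathcal P_j$ is the sum of the harmonic spaces with $j-l\in2\mathbb N$. Let $\deg f\le L$. There are three mutually exclusive cases, and in each the operator in (9) is triangular.

- If $q-l\in2\mathbb N$, then $\gamma_l$ has a simple pole at $\mu$. The operator, followed by deletion of the constant term, is a bijection onto the polynomials of degree at most $L+1$ without constant term. The deleted term contributes an element of $\mathcal P_q$.
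- If $\mu-l\in2\mathbb N$, then $\gamma_l$ has a simple zero at $\mu$. The operator kills constants. It maps the $f$ without constant term bijectively onto the polynomials of degree at most $L-1$.
- Otherwise $\gamma_l(\mu)$ is finite and nonzero. The operator is a bijection of the polynomials of degree at most $L$.

These ranges are exactly conditions (2) and (3), one harmonic space at a time. The three bijections define the right inverse.

For large $l$, Stirling's formula shows that $\gamma_l(\mu+\epsilon)^{\pm1}$ is holomorphic and $O(l^C)$ on $|\epsilon|\le1$. By Cauchy's estimates, the operators and their inverses have norms $O(l^C)$. Smooth functions on the sphere are those whose harmonic components decay rapidly, so all the maps extend continuously to smooth coefficients. Since $\operatorname{Pf}:H_\mu(V)\to\mathcal S'(V)$ is continuous, (9) may be summed over $l$. ∎

The third lemma shows that the directions removed by $\chi$ are negligible.

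**Lemma 7.** For each compact $C\subset\Sigma$ there is $\delta>0$ with the following property. Let $F_y\in\mathcal E'(N_y)$ depend smoothly on $y$, vanish for $y\notin C$, and be supported in $|z|\le\delta$. Suppose there is $N_0$ such that each $y$-derivative of $F_y$ is a locally bounded family of distributions of order at most $N_0$. Put $a(y,\zeta)=\widehat{F_y}(\zeta)$. Then
$$\int_\Sigma e^{iy\cdot u}a(y,\pi_yu)\,d\sigma(y)-E[a](u)$$
decreases rapidly at infinity, together with all its derivatives.

*Proof.* Isolated points contribute zero. Elsewhere use a finite partition of unity, charts $y(t)$, and orthonormal normal frames $\nu_i(t)$. Put $X(t,w)=y(t)+\sum_i w_i\nu_i(t)$. The difference is a finite sum of integrals
$$\int\big\langle F_{y(t)},\,e^{iX(t,\cdot)\cdot u}\big\rangle\,\beta(t,u)\,dt .$$
Here $\beta$ is smooth, compactly supported in $t$, homogeneous of degree zero in $u$, and supported where $|\pi_yu|\le\frac23|u|$.

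On this support the tangential part of $u$ has length at least $|u|/2$. Therefore
$$|\nabla_t(X\cdot u)|\ge(c-C'|w|)\,|u|\ge c|u|/2\qquad\text{for }|w|\le2\delta,$$
provided $\delta$ is small.

Integrate by parts $N$ times in $t$, using the operator $-i|\nabla_t(X\cdot u)|^{-2}\,\nabla_t(X\cdot u)\cdot\nabla_t$. This gives finitely many terms
$$\int\big\langle\partial_t^\gamma F_{y(t)},\,e^{iX\cdot u}\beta_\gamma(t,\cdot,u)\big\rangle\,dt,$$
with $\beta_\gamma$ smooth and homogeneous of degree $-N$ in $u$. Each term is $O(|u|^{N_0-N})$. Differentiation in $u$ only inserts smooth factors that are homogeneous of nonpositive degree, so the same argument applies to all derivatives. ∎

## 4. Proof of Theorem 1

**Step 1: the splitting.** Apply Lemma 7 to distributions $F_y$ supported at $z=0$. It shows that $P[Q]\in\mathcal W_\Sigma^{\rm pre}$, and that its coefficients are the homogeneous parts of $Q$.

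Given $\Phi\in\mathcal W^{\rm pre}_\Sigma$, let $Q$ be the finite sum, over $q\in\mathbb N$, of the $\mathcal P_q$-components of the non-logarithmic terms of the $a_q$. Then $\Phi-P[Q]\in\mathcal W_\Sigma$. If $P[Q]\in\mathcal W_\Sigma$, Lemma 5 and (3) force $Q=0$. This proves the direct sum decomposition.

The elements of $\mathcal F^{-1}\mathcal P_\Sigma$ are the *multilayers*
$$\psi\mapsto\int_\Sigma Q(y,-i\partial_z)\,\psi(y+z)\big|_{z=0}\,d\sigma(y).$$
They have compact support contained in $\Sigma$.

**Step 2: the expansion of the transform.** If $\phi\in\mathcal S$, then $\hat\phi$ has zero coefficients. This agrees with (5), because $\mathsf K_\mu$ annihilates polynomials.

Let $\phi\in\mathcal D_{*,\Sigma}$. Subtracting an element of $\mathcal D$, we may assume that $\phi$ is supported in a tube of arbitrarily small radius $\delta$ over a fixed compact subset of $\Sigma$. Put $f(y,z)=J(y,z)\phi(y+z)$. Its expansion has terms $f_\mu=\sum_iJ_i\phi_{\mu-i}$.

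Let $F_y=\operatorname{Pf}f(y,\cdot)$ and $a(y,\zeta)=\widehat{F_y}(\zeta)$. In the tube, $\operatorname{dist}(y+z,\Sigma)=|z|$ and $z\cdot u=z\cdot\pi_yu$. Fubini's theorem and the uniformity of the expansion in $y$ give
$$\mathcal F\operatorname{Pf}\phi(u)=\int_\Sigma e^{iy\cdot u}\,a(y,\pi_yu)\,d\sigma(y).$$
Differentiation in $y$ does not change the lower bound on the exponents of $f$. So the orders of the $y$-derivatives of $F_y$ are bounded, and Lemma 7 applies. Thus $\mathcal F\operatorname{Pf}\phi-E[a]$ decreases rapidly with all derivatives.

Let $\rho(z)$ be a radial cutoff equal to $1$ near $0$. For $M\in\mathbb N$, write
$$F_y=\sum_{\operatorname{Re}\mu\le M}\operatorname{Pf}f_\mu-\sum_{\operatorname{Re}\mu\le M}(1-\rho)f_\mu+f^{(M)} .$$
The remainder $f^{(M)}$ is compactly supported and of class $C^M$ in $z$, uniformly in $y$. Its fibrewise Fourier transform is therefore $O(|\zeta|^{-M})$, with all $\zeta$-derivatives.

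For each $\alpha$, all sufficiently high $z$-derivatives of $z^\alpha(1-\rho)f_\mu$ are integrable. So the transforms of the middle terms decrease rapidly on $|\zeta|\ge1/3$, with all derivatives.

Put $\tilde a_{-k-\mu}=\mathcal F\operatorname{Pf}f_\mu$. Terms with $\operatorname{Re}q<-M$ can be absorbed into the error, so
$$\partial_\zeta^\alpha\Big(a-\sum_{\operatorname{Re}q\ge-M}\tilde a_q\Big)=O(|\zeta|^{-M})\qquad(|\zeta|\ge1/3),$$
uniformly in $y$. In the integral defining $E$ we have $|\pi_yu|\ge|u|/3$. Differentiating under that integral gives (4) for $\mathcal F\operatorname{Pf}\phi$, with coefficients $\tilde a_q$.

These coefficients are pre-admissible by Lemma 6. Also $\mathcal F\operatorname{Pf}\phi$ is smooth, since $\operatorname{Pf}\phi$ has compact support. Hence $\mathcal F\operatorname{Pf}\phi\in\mathcal W^{\rm pre}_\Sigma$, and Step 1 gives (5).

**Step 3: bijectivity.** The distribution $\mathcal F^{-1}\mathcal F_\Sigma\phi$ differs from $\operatorname{Pf}\phi$ by a multilayer. It therefore equals $\phi$ off $\Sigma$. This proves injectivity and the formula for the inverse.

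Now let $(a_q)$ be any admissible sequence as in the Definition. Lemma 6 gives functions $f_\mu$ with $\mathsf K_\mu f_\mu=a_{-k-\mu}$. They are smooth in $y$ and supported over one compact set.

Borel's theorem [H, Theorem 1.2.6] realizes any formal power series in $r$, with smooth coefficients supported in a fixed compact set, as the Taylor series of a smooth function. Apply it on the unit normal bundle, once for each coset of $\Lambda$ and each power of $\log r$. We obtain $f\sim\sum f_\mu$, compactly supported in a thin tube.

Then $\phi_1=f/J$ belongs to $\mathcal D_{*,\Sigma}$, and by (5) the coefficients of $\mathcal F_\Sigma\phi_1$ are the $a_q$. If $\Phi\in\mathcal W_\Sigma$ has these coefficients, (4) shows that $\Phi-\mathcal F_\Sigma\phi_1\in\mathcal S=\mathcal F_\Sigma\mathcal S$. This proves surjectivity.

**Step 4: topology.** The graph of $\mathcal F_\Sigma$ is
$$\{(\phi,\Phi):\ \phi=\mathcal F^{-1}\Phi\ \text{ in }\mathcal D'(\mathbb R^n\setminus\Sigma)\}.$$
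It is closed, because the inclusions $\mathcal S_{*,\Sigma}\to\mathcal D'(\mathbb R^n\setminus\Sigma)$ and $\mathcal W_\Sigma\to\mathcal S'$ are continuous. A linear map with closed graph between (LF)-spaces is continuous (Grothendieck, De Wilde; see [MV, Ch. 24]). Applying this to $\mathcal F_\Sigma$ and to its inverse completes the proof of (a).

**Step 5: proof of (b).** Multilayers are stable under $x_j$ and $\partial_j$, because tangential derivatives of $\psi$ can be removed by integration by parts on $\Sigma$. By definition, $x_j\operatorname{Pf}\phi=\operatorname{Pf}(x_j\phi)$.

Let $\phi\in\mathcal D_{*,\Sigma}$. By the divergence theorem, $\langle\partial_j\operatorname{Pf}\phi-\operatorname{Pf}\partial_j\phi,\psi\rangle$ is the constant term, as $\epsilon\to0$, of
$$\int_\Sigma\int_{\omega\in N_y,\,|\omega|=1}\epsilon^{k-1}\,\omega_j\,(\phi\psi)(y+\epsilon\omega)\,J(y,\epsilon\omega)\,d\omega\,d\sigma(y).$$
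Taylor expansion of $\psi$ shows that this functional is a multilayer. By (a), $\mathcal W^{\rm pre}_\Sigma=\mathcal F\operatorname{Pf}\mathcal S_{*,\Sigma}+\mathcal P_\Sigma$. The stability of $\mathcal W^{\rm pre}_\Sigma$ and both identities follow.

Let $\mathcal G$ be another map with the stated properties. Then $U=\mathcal F_\Sigma^{-1}\mathcal G-I$ annihilates $\mathcal S$ and commutes with each $x_j$. Given $x_0\notin\Sigma$, choose $\psi\in C_c^\infty(\mathbb R^n\setminus\Sigma)$ equal to $1$ near $x_0$. Write
$$\phi=\psi\phi+|x-x_0|^2\phi_1,\qquad \phi_1\in\mathcal S_{*,\Sigma}.$$
Then $U\phi=|x-x_0|^2U\phi_1$, which vanishes at $x_0$. Hence $U=0$.

**Step 6: proofs of (c) and (d).** For $\Phi\in\mathcal W_{-\Sigma}$ and $x\notin\Sigma$ we have $\hat\Phi(x)=(2\pi)^n(\mathcal F_{-\Sigma}^{-1}\Phi)(-x)$. Both maps in (c) are thus transposes of topological isomorphisms that equal $\mathcal F$ on $\mathcal S$. This proves (c).

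An element $\phi\in\mathcal S_{*,\Sigma}$ lies in $\mathcal D_{*,\Sigma}$ exactly when $\mathcal F^{-1}\mathcal F_\Sigma\phi$ has compact support. By the Paley–Wiener–Schwartz theorem [H, Theorem 7.3.1], this is equivalent to $\mathcal F_\Sigma\phi\in\mathcal Z_\Sigma$. The argument of Step 4 and transposition give (d). ∎

**Remarks.** Step 2 expresses $\mathcal F_\Sigma\phi$ and its coefficients without reference to $\chi$. So neither $\mathcal W_\Sigma$ nor the coefficients depend on $\chi$.

The projection $\Pi$ in the first identity of (b) is needed even for a point, contrary to a statement in [EVY, §5]. A smooth function equal to $u_1\log|u|$ for large $|u|$ lies in $\mathcal W$. Its derivative $\log|u|+u_1^2/|u|^2$ violates (3).

**Corollary 8.** Let $\Sigma_1,\dots,\Sigma_N$ be closed submanifolds, each of constant dimension. They may intersect in any way, provided no two of equal dimension share a nonempty relatively open set. Then $\sum\phi_i\mapsto\sum\mathcal F_{\Sigma_i}\phi_i$ is a well-defined topological isomorphism
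$$\sum_i\mathcal S_{*,\Sigma_i}\longrightarrow\sum_i\mathcal W_{\Sigma_i},$$
where both sums carry their inductive topologies.

*Proof.* We claim that if $\sum\phi_i$ agrees with a Schwartz function off $\bigcup\Sigma_i$, then every $\phi_i$ lies in $\mathcal S$.

Let $\Sigma_1$ have maximal dimension. The other submanifolds meet it in a closed nowhere dense set. Near every remaining point of $\Sigma_1$, the function $\phi_1$ extends smoothly. The coefficients (5) of $\mathcal F_{\Sigma_1}\phi_1$ therefore vanish on a dense set, and hence everywhere. So $\phi_1\in\mathcal S$, and the claim follows by induction on $N$.

The claim shows that the map is well defined. It is surjective, and its inverse is $\mathcal F^{-1}$ followed by restriction to the complement of $\bigcup\Sigma_i$. Step 4 gives continuity in both directions. ∎

## 5. Proof of Theorem 2

**Sufficiency.** Suppose every $S_{y,\omega}$ is invertible, and let $\Phi\in\mathcal W_\Sigma$. By asymptotic summation [H, Prop. 18.1.3], there is a symbol $a\sim\sum a_q$, compactly supported in $y$. Then $\Phi-E[a]$ is a symbol of order $-\infty$ at infinity.

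The critical points of $y\mapsto y\cdot v$ are the points with $v\in N_y$. The Hessian there is $S_{y,v}$, so they are nondegenerate. For $v$ near a given direction, the critical points in the support of $a$ therefore lie on finitely many smooth branches $y_j(v)$. Stationary phase with parameters [H, §7.7] writes $E[a](sv)$ as $\sum_j e^{is\,y_j(v)\cdot v}b_j(sv)$, with symbols $b_j$, up to a symbol of order $-\infty$.

**Necessity.** Fix a unit normal $(y_0,\omega_0)$, and choose $c\in C_c^\infty(\Sigma)$ equal to $1$ near $y_0$. The function $a_0=c(y)\log^{L+1}|\zeta|$ is admissible of degree zero. Take $\Phi\in\mathcal W_\Sigma$ equal to $E[a_0]$ for $|u|\ge1$. By (8),
$$|R_s\Phi(y,\omega)|\to\infty \tag{10}$$
for all $(y,\omega)$ in a neighbourhood $\mathcal U$ of $(y_0,\omega_0)$ in the unit normal bundle.

Suppose $\Phi=\sum e^{ih_j}b_j$ near the direction $\omega_0$, and shrink $\mathcal U$ accordingly. In $R_s(e^{ih_j}b_j)(y,\omega)$ the phase is $h_j(u)-y\cdot u$. Its $\eta$-gradient is
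$$s^{2/3}\big(\nabla h_j(\omega)-y+O(s^{-1/3})\big),$$
and its higher $\eta$-derivatives are $O(s^{1/3})$. If $y\ne\nabla h_j(\omega)$, integration by parts in $\eta$ shows that this term is $O(s^{-\infty})$.

By (10), the finitely many relatively closed sets
$$\mathcal U_j=\{(y,\omega)\in\mathcal U:\ y=\nabla h_j(\omega)\}$$
therefore cover $\mathcal U$. The union of their interiors is then dense, so $(y_0,\omega_0)$ lies in the closure of the interior of some $\mathcal U_j$. By continuity, the differential of the map $(y,\omega)\mapsto y-\nabla h_j(\omega)$ on $\mathcal U$ vanishes at $(y_0,\omega_0)$.

Let $S_{y_0,\omega_0}X=0$. Transport $\omega_0$ by the normal connection along a curve with initial velocity $X$. Weingarten's formula gives $\omega'(0)=-S_{y_0,\omega_0}X=0$. Thus $(X,0)$ is tangent to $\mathcal U$. The differential above maps it to $X$, so $X=0$. Hence $S_{y_0,\omega_0}$ is invertible.

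**The compact case.** Points and ovaloids satisfy the invertibility condition. Conversely, consider a compact component with $d\ge1$ that satisfies it. Let $y$ be a point of the component farthest from the origin. The vector $\omega=y/|y|$ is normal, and $S_{y,\omega}$ is negative definite. So $S_{y,-\omega}$ is positive definite.

If $k\ge2$, join $\omega$ to $-\omega$ in the unit sphere of $N_y$. Some eigenvalue vanishes along the path, which is impossible. Hence $k=1$ and the Gauss curvature never vanishes. By Hadamard's theorem, a compact connected embedded hypersurface with this property is an ovaloid. ∎

## 6. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Write $\zeta=\tau\nu(y)$ with $\tau\in\mathbb R$. Here $k=1$ and $L=0$.

For $q\ge0$, conditions (2) say that $a_q$ is a combination of $\tau^q$, $\tau^q\operatorname{sgn}\tau$ and $\tau^q\log|\tau|$. For $q\le-1$, they say that $a_q$ is a multiple of $\tau^q$. The pre-admissible sequences are therefore exactly the formal sums
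$$\sum_q a_q=c^0+c^1\operatorname{sgn}\tau+c^2\log|\tau|. \tag{11}$$
Here $c^0$ is an arbitrary Laurent series in $1/\tau$, and $c^1,c^2$ are polynomials in $\tau$, all with coefficients in $C^\infty(\Sigma)$.

Since $\chi(|t|)=\chi(t)+\chi(-t)$, we have
$$E[a](sv)=I_a(v,s)+I_a(-v,-s),\qquad I_a(v,\tau)=\int_\Sigma e^{i\tau y\cdot v}\,\chi(v\cdot\nu)\,a(y,\tau\,v\cdot\nu)\,d\sigma(y).$$
The only critical point of the phase on the support of $\chi(v\cdot\nu)$ is $y(v)$.

In Morse coordinates we use the quadratic stationary phase formula [H, §7.7]. For $G\in C_c^\infty(\mathbb R^d)$,
$$\int e^{-i\tau|w|^2/2}\,G(w)\,dw\sim(2\pi)^{d/2}(i\tau)^{-d/2}\sum_{j\ge0}\frac{\Delta^jG(0)}{j!\,(2i\tau)^j},\qquad\tau\to\pm\infty .$$
It may be differentiated in $\tau$ and in smooth parameters. For $a=c(y)\tau^q$ it gives
$$I_a(v,\tau)\sim e^{i\tau h(v)}\,(i\tau)^{-d/2}\,\mathsf T(c\,\tau^q)(v).$$
In particular, (6) is independent of the Morse coordinates and is smooth in $v$.

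On the support we have $v\cdot\nu>0$. Hence $\operatorname{sgn}(\tau\,v\cdot\nu)=\operatorname{sgn}\tau$ and $\log|\tau\,v\cdot\nu|=\log|\tau|+\log(v\cdot\nu)$. The sequence (11) therefore produces the expansion (7) with
$$b_0=\mathsf Tc^0+\mathsf T'c^2,\qquad b_1=\mathsf Tc^1,\qquad b_2=\mathsf Tc^2. \tag{12}$$
Here $\mathsf T'$ is defined by (6) with the extra factor $\log(v\cdot\nu)$ inside the bracket. Only finitely many $a_q$ contribute to each order. So, when (12) holds, (4) and (7) are equivalent statements about $\Phi$. This proves necessity.

The leading term of $\mathsf T(c\,\tau^q)$ is
$$(2\pi)^{d/2}\,(\kappa^{-1/2}c)(y(v))\,\tau^q,$$
and $v\mapsto y(v)$ is a diffeomorphism from $\mathbb S^{n-1}$ to $\Sigma$. Solving recursively from the top degree shows that $\mathsf T$ is a degree-preserving bijection from the Laurent series over $C^\infty(\Sigma)$ onto $\mathcal L$.

Given $b_0\in\mathcal L$ and $b_1,b_2\in\mathcal M$, set
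$$c^1=\mathsf T^{-1}b_1,\qquad c^2=\mathsf T^{-1}b_2,\qquad c^0=\mathsf T^{-1}(b_0-\mathsf T'c^2).$$
Then $c^1$ and $c^2$ are polynomials, and (12) holds. This proves sufficiency. ∎

*Proof of Corollary 4.* The function $1_\Omega G$ is a thick test function with exponents $\mu\ge0$. Its transform therefore has only coefficients with $q\le-1$. Thus $c^1=c^2=0$, and $b=\mathsf Tc^0$ contains only negative powers. The exponential bound is immediate.

Conversely, suppose $\Phi$ satisfies the two conditions. Then $c^0=\mathsf T^{-1}b$ contains only negative powers, so it is an admissible sequence. Step 3 of Section 4 gives $\phi_1\in\mathcal D_{*,\Sigma}$, with exponents $\mu\ge0$, whose transform has the expansion (7). Such a $\phi_1$ is smooth up to $\Sigma$ from each side.

The function $\Phi-\hat\phi_1$ decreases rapidly on $\mathbb R^n$. Hence $\mathcal F^{-1}\Phi-\phi_1$ is smooth. By the Paley–Wiener–Schwartz theorem, $\mathcal F^{-1}\Phi$ is supported in $\Omega$. It is therefore a function that vanishes outside $\Omega$ and is smooth on $\Omega$ up to the boundary. Any such function has the form $1_\Omega G$ with $G\in C^\infty(\mathbb R^n)$. ∎

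For example, the indicator function of the unit ball in $\mathbb R^3$ has $b=2\pi\big((i\tau)^{-1}-(i\tau)^{-2}\big)$. Then (7) is the familiar formula $4\pi(\sin s-s\cos s)/s^3$.
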